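\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{EXA}[THM]{Example}
\newtheorem{DEF}[THM]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Upper bound theorems for the zeros of copositive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many minimal zeros a copositive matrix of order $n$ can have. For positive semidefinite matrices the answer is given by the upper bound theorem for polytopes. We prove that the polytopal bound holds, up to an absolute constant, for the zeros with three or four vanishing coordinates of every copositive matrix, and for all support sizes when there are at most two negative eigenvalues. It follows that a copositive matrix has $O(2^n/n^2)$ minimal zeros, and that a quadratic form has $O(2^n/n^2)$ isolated global optimizers on the simplex. This improves the antichain bound by a factor of order $n^{3/2}$. The exponential growth rate remains open.
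\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
Quadratic forms on the simplex arise in population genetics, in evolutionary game theory and in combinatorial optimization. The simplest case is that of a positive semidefinite form. Its zeros in the simplex make up a polytope, every polytope occurs in this way, and McMullen's upper bound theorem \cite{McM70} says how many vertices there can be. With $n$ variables the largest possible number has order $\varphi^n/\sqrt n$, where $\varphi=(1+\sqrt5)/2$.

One generalisation asks only that the form be nonnegative on the simplex, in which case its matrix is called {\em copositive}. The zero set need no longer be convex, and the role of the vertices is taken by the {\em minimal zeros} introduced by Hildebrand \cite{Hil14}. These generate the zero set \cite{Hil14,KT24}, and they are a basic tool for describing the extreme rays of the copositive cone. Copositive matrices with many zeros also underlie the construction of matrices of large cp-rank \cite{BSU14}.

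A second generalisation counts the strict local optimizers of an arbitrary form, or the evolutionarily stable strategies of a game. See Vickers and Cannings \cite{VC88}, Broom, Cannings and Vickers \cite{BCV93}, Broom \cite{Bro00}, and Bomze, Schachinger and Ullrich \cite{BSU18}, whose examples have growth rate about $1.4933$. In both settings the supports form an antichain, so Sperner's theorem bounds their number by $\binom{n}{\lfloor n/2\rfloor}$, which has order $2^n/\sqrt n$. In both settings it is also known that at most two supports can have size $n-1$ \cite{Hil14,VC88}. Beyond this, little of the theory of polytopes is known to survive.

\subsection{Our setting}
\label{sec:setting}
Let $A$ be a real symmetric $n\times n$ matrix and put $q(u)=u^{\T}Au$. Write $[n]=\{1,\dots,n\}$ and $\Delta_n=\{x\in\R^n:x\ge0,\ \sum_ix_i=1\}$, and let $J$ be the all-ones matrix. For $x\in\Delta_n$ let
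\[
S(x)=\{i:x_i>0\},\qquad Z(x)=[n]\setminus S(x).
\]
We call $|Z(x)|$ the {\em defect} of $x$. For $S\subset[n]$, let $\R^S$ be the subspace of vectors in $\R^n$ that vanish outside $S$.

When $A$ is copositive, a {\em zero} is a point $x\in\Delta_n$ with $q(x)=0$. It is {\em minimal} if no zero has support strictly contained in $S(x)$. Our proofs use only local properties of minimal zeros, so we work with the following notion, which makes sense for every symmetric matrix.

\begin{DEF}[Basic zero]
\label{def:basic}
A point $x\in\Delta_n$ is a {\em basic zero} of $A$ if
\begin{itemize}
\item[(i)] $q(x)=0$ and $Ax\ge0$;
\item[(ii)] $q(u)>0$ for every $u\in\R^{S(x)}$ that is not a multiple of $x$.
\end{itemize}
Let $N_d(A)$ be the number of basic zeros of defect $d$, and let $N(A)=\sum_dN_d(A)$.
\end{DEF}

By (ii), the support of one basic zero cannot contain that of another, so $N(A)$ is finite. The next lemma connects the definition with the two problems above. Both parts are known, see \cite{Hil14,BSU18}.

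\begin{LEM}[Minimal zeros and local minimizers]
\label{lem:dictionary}
\hfill
\begin{itemize}
\item[(i)] If $A$ is copositive, then its basic zeros are exactly its minimal zeros, and every isolated zero is one of them.
\item[(ii)] If $Q$ is symmetric and $x$ is a strict local minimizer of $x^{\T}Qx$ on $\Delta_n$ with value $\lambda$, then $x$ is a basic zero of $Q-\lambda J$.
\end{itemize}
\end{LEM}

\subsection{Examples}
\label{sec:examples}
Our first example provides the lower bounds against which our results should be measured. For $2\le d<n$ let
\[
g(n,d)=\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}.
\]
This is the largest number of vertices of a $d$-polytope with $n$ facets, and it is attained by the dual of a cyclic polytope \cite{McM70}. In particular $g(n,2)=n$, $g(n,3)=2n-4$ and $g(n,4)=n(n-3)/2$.

\begin{EXA}[Polytopes]
\label{exa:polytope}
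Take a simple $d$-polytope with $n$ facets. Its suitably scaled slack variables identify it with $L\cap\Delta_n$ for a linear subspace $L\subset\R^n$. Let $A$ be the orthogonal projection onto $L^{\perp}$. The minimal zeros of $A$ are the vertices of the polytope, and each has defect $d$. Thus $N_d(A)=g(n,d)$ is possible.
\end{EXA}

The remaining examples are indefinite.

\begin{EXA}[Horn matrix]
\label{exa:horn}
The circulant matrix with first row $(1,-1,1,1,-1)$ is copositive and has two negative eigenvalues. Its minimal zeros are the five cyclic shifts of $(\frac12,\frac12,0,0,0)$.
\end{EXA}

\begin{EXA}[Isolated zeros]
\label{exa:cube}
Let $n=6$, write $t_i=u_i+u_{i+3}$ for $i=1,2,3$, and let
\[
q(u)=u_1u_4+u_2u_5+u_3u_6+(t_1-t_2)^2+(t_2-t_3)^2.
\]
This form is copositive and has three negative eigenvalues. It has exactly eight zeros, each of defect three.
\end{EXA}

In general the zeros of defect $d$ need not lie in an affine subspace of dimension $d$. The five minimal zeros in Example \ref{exa:horn}, for instance, are linearly independent. The upper bound theorem therefore does not apply to them directly.

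\subsection{Main results}
\label{sec:results}
For a copositive matrix, the known bound $N_1(A)\le2$ gives $N_2(A)\le n$ by double counting, and this is sharp. For defects three and four the same argument gives only $O(n^2)$ and $O(n^3)$. Our first result determines the correct orders, with no assumption on the matrix.

\begin{THM}[Defects three and four]
\label{thm:small}
Let $d\in\{3,4\}$ and $n>d$. Every symmetric matrix $A$ of order $n$ satisfies
\[
N_d(A)\le5\,g(n,d).
\]
Hence the largest number of minimal zeros of a copositive matrix is $\Theta(n)$ for support size $n-3$, and $\Theta(n^2)$ for support size $n-4$.
\end{THM}

This restricts every other support size as well.

\begin{THM}[All support sizes]
\label{thm:layers}
Let $A$ be symmetric of order $n$, and let $1\le s\le n-3$. Then
\begin{equation}
\label{eq:layer}
N_{n-s}(A)\le\frac{60}{(s+2)(s+3)}\binom ns.
\end{equation}
Moreover,
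\begin{equation}
\label{eq:total}
N(A)\le240\,\frac{2^n}{n^2}+10(n+1).
\end{equation}
\end{THM}

Combining \eqref{eq:total} with Lemma \ref{lem:dictionary} gives the following.

\begin{COR}[Minimal zeros and optimizers]
\label{cor:optimizers}
Each of the following quantities is $O(2^n/n^2)$, uniformly over matrices of order $n$:
\begin{itemize}
\item[(i)] the number of minimal zeros of a copositive matrix;
\item[(ii)] the number of isolated global minimizers of a quadratic form on $\Delta_n$;
\item[(iii)] the number of strict local minimizers on $\Delta_n$ at which a quadratic form takes a given value.
\end{itemize}
\end{COR}

When there are few negative eigenvalues, we recover the polytopal bound for all defects at once.

\begin{THM}[At most two negative eigenvalues]
\label{thm:two}
Suppose that $A$ has at most two negative eigenvalues, counted with multiplicity. Then for $0\le d<n$,
\[
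N_d(A)\le10\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}.
\]
In particular $N(A)\le10F_{n+2}=O(\varphi^n)$, where $F_m$ is the $m$th Fibonacci number.
\end{THM}

By Example \ref{exa:polytope}, the first bound is sharp up to a factor of ten for every $2\le d<n$, and $\varphi$ cannot be replaced by a smaller number. We have not been able to determine the growth rate without the assumption on the eigenvalues. For general copositive matrices our improvement on Sperner's bound is polynomial, and the following remains unproved.

\begin{CON}[Growth rate]
\label{con:rate}
A copositive matrix of order $n$ has at most $\varphi^{n+o(n)}$ minimal zeros.
\end{CON}

\subsection{Overview of the paper}
Section \ref{sec:general} contains the arguments that apply to every defect. There we prove Lemma \ref{lem:dictionary}, attach a linear contraction to each basic zero, and prove Theorem \ref{thm:two}. In Section \ref{sec:special} we represent the zeros of defect three by spherical triangles and count their angles. This leads to Theorems \ref{thm:small} and \ref{thm:layers}. Section \ref{sec:discussion} describes what is left open.

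\section{Proofs of general results}
\label{sec:general}
Throughout, $p$ and $k$ are the numbers of positive and negative eigenvalues of $A$. Using scaled orthogonal eigenvectors as rows, we write
\begin{equation}
\label{eq:split}
A=B^{\T}B-C^{\T}C,\qquad q(u)=|Bu|^2-|Cu|^2,
\end{equation}
where $B$ is $p\times n$, $C$ is $k\times n$, both have full row rank, and $BC^{\T}=0$. Then $\ker A=\ker B\cap\ker C$. By Definition \ref{def:basic}(i), any two basic zeros $x,x'$ satisfy
\begin{equation}
\label{eq:pair}
|Bx|=|Cx|,\qquad \ip{Bx}{Bx'}\ge\ip{Cx}{Cx'}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:dictionary}}
Let $A$ be copositive and let $x$ be a zero with support $S$. Then $x$ minimizes $q$ on the nonnegative orthant. The first and second order conditions give $Ax\ge0$ and $q\ge0$ on $\R^S$. Hence the vectors in $\R^S$ at which $q$ vanishes form a linear subspace containing $x$.

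If this subspace is $\R x$, then $x$ is both basic and minimal. Otherwise it meets $\Delta_n$ in a polytope of positive dimension that has $x$ in its relative interior. The points of this polytope are zeros, and its vertices have smaller support than $x$. In that case $x$ is not basic, not minimal and not isolated. This proves (i).

For (ii), let $A=Q-\lambda J$ and $S=S(x)$. The first order conditions give $Ax\ge0$ and $(Ax)_i=0$ for $i\in S$. Any $u\in\R^S$ can be written as $u=tx+v$ with $v\in\R^S$ and $\sum_iv_i=0$, and then $q(u)=q(v)$. If $v\ne0$, then strict local minimality gives $\varepsilon^2q(v)=q(x+\varepsilon v)>0$ for small $\varepsilon>0$. \qed

\subsection{The contraction attached to a zero}
A nonnegative subspace of an indefinite inner product space is the graph of a contraction, its {\em angular operator}; see \cite{Bog74}. We need the following form of this classical fact.

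\begin{LEM}[Contraction]
\label{lem:contraction}
Let $x$ be a basic zero. There are a linear map $\Gamma\colon\R^p\to\R^k$ and vectors $g_j\in\R^k$, $j\in Z(x)$, such that
\begin{itemize}
\item[(i)] $Cu-\Gamma Bu=\sum_{j\in Z(x)}u_jg_j$ for all $u\in\R^n$;
\item[(ii)] $|\Gamma v|\le|v|$ for all $v\in\R^p$, with equality only if $v$ is a multiple of $Bx$;
\item[(iii)] $\Gamma Bx=Cx$ and $\Gamma^{\T}Cx=Bx$.
\end{itemize}
\end{LEM}

\begin{proof}
Let $S=S(x)$. For $u\in\R^S$ we have $|Cu|\le|Bu|$. The rule $\Gamma(Bu)=Cu$ therefore defines a linear map on $B(\R^S)$. Extend it by zero on the orthogonal complement of this space. The matrix $C-\Gamma B$ vanishes on $\R^S$, so (i) holds with $g_j$ equal to its $j$th column.

Write $v=Bu+v'$, where $u\in\R^S$ and $v'\perp B(\R^S)$. Then
\[
|\Gamma v|=|Cu|\le|Bu|\le|v|.
\]
Equality requires $v'=0$ and $q(u)=0$, and the latter makes $u$ a multiple of $x$. This proves (ii).

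The first identity in (iii) holds by construction. By (ii) and \eqref{eq:pair} we have $|\Gamma^{\T}Cx|\le|Bx|$, while $\ip{\Gamma^{\T}Cx}{Bx}=|Cx|^2=|Bx|^2$. Hence $|\Gamma^{\T}Cx-Bx|^2\le0$, which is the second identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
The counting step is that of Alon and Kalai's proof of the upper bound theorem \cite{AK85}. It rests on the following skew version of Bollob\'as's inequality.

\begin{THM}[Frankl \cite{Fra82}, Kalai \cite{Kal84}]
\label{thm:skew}
Let $R_1,\dots,R_m$ be sets of size at most $a$, and let $S_1,\dots,S_m$ be sets of size at most $b$. Suppose that $R_i\cap S_i=\varnothing$ for all $i$, and that $R_i\cap S_l\ne\varnothing$ whenever $i<l$. Then $m\le\binom{a+b}{a}$.
\end{THM}

For a polytope, the order needed in Theorem \ref{thm:skew} comes from a shelling. We construct a substitute. If $k<2$, append zero rows to $C$ so that it maps into $\R^2$. This does not affect \eqref{eq:split}, \eqref{eq:pair}, Lemma \ref{lem:contraction} or the formula for $\ker A$.

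Divide the basic zeros of defect $d$ into five classes. The class $X_0$ consists of those with $Cx=0$, and for these we put $\theta(x)=0$. For the others, let $\theta(x)\in[0,2\pi)$ be the argument of $Cx$, and put $x$ in $X_m$ if
\[
(m-1)\pi/2\le\theta(x)<m\pi/2,\qquad m=1,2,3,4.
\]
Choose $c\in\R^n$ such that the numbers $\ip cx$ are distinct for distinct basic zeros. Order each class by the lexicographic order of the pairs $(\theta(x),\ip cx)$, and denote this order by $\prec$.

\begin{LEM}[Separation]
\label{lem:separation}
For every $x\in X_m$ there are real numbers $r_j$, $j\in Z(x)$, such that for all $x'\in X_m$,
\[
\sum_{j\in Z(x)}r_jx'_j>0\quad\text{if }x'\succ x,\qquad\sum_{j\in Z(x)}r_jx'_j<0\quad\text{if }x'\prec x.
\]
\end{LEM}

\begin{proof}
Write $S=S(x)$, $Z=Z(x)$ and $L=\R x+\ker A$. We first find numbers $a_j$, $j\in Z$, such that every $x'\in X_m$ satisfies
\begin{itemize}
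\item[(a)] $\sum_{j\in Z}a_jx'_j$ has the same sign (positive, negative or zero) as $\theta(x')-\theta(x)$;
\item[(b)] if $\theta(x')=\theta(x)$, then $x'\in L$.
\end{itemize}
For $m=0$ we take $a_j=0$, since \eqref{eq:pair} shows that $X_0\subset\ker A$.

Suppose that $m\ge1$. Let $e$ be the unit vector with argument $\theta(x)+\pi/2$, take $\Gamma$ and $g_j$ from Lemma \ref{lem:contraction}, and set
\[
a_j=\ip e{g_j},\qquad f=\Gamma^{\T}e.
\]
Then $\ip f{Bx}=\ip e{Cx}=0$. If $f\ne0$, then $f$ is not a multiple of $Bx$, and so $|f|^2=\ip e{\Gamma f}\le|\Gamma f|<|f|$. In either case $|f|<1$.

Given $x'\in X_m$, put $\rho=|Bx'|=|Cx'|>0$ and $\beta=\theta(x')-\theta(x)$, so that $|\beta|<\pi/2$. Let $\psi\in[0,\pi]$ be the angle between $Bx$ and $Bx'$. By \eqref{eq:pair} we have $\cos\psi\ge\cos\beta$, that is, $\psi\le|\beta|$. Lemma \ref{lem:contraction}(i) gives
\[
\sum_{j\in Z}a_jx'_j=\rho\sin\beta-\ip f{Bx'}.
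\]
Since $f\perp Bx$,
\[
|\ip f{Bx'}|\le|f|\,\rho\sin\psi\le|f|\,\rho\,|\sin\beta|.
\]
As $|f|<1$, this proves (a). If $\beta=0$, then $\psi=0$ as well. Hence $Bx'=tBx$ and $Cx'=tCx$ with $t=\rho/|Cx|$, so that $x'-tx\in\ker A$. This proves (b).

It remains to break the ties. The form $q$ vanishes on $L$, so Definition \ref{def:basic}(ii) gives $L\cap\R^S=\R x$. The linear functional
\[
\ell(u)=\ip cu-\ip cx\sum_{i=1}^nu_i
\]
vanishes at $x$. Its restriction to $L$ therefore depends only on the coordinates in $Z$. In other words, there are numbers $b_j$ with $\ell(u)=\sum_{j\in Z}b_ju_j$ for all $u\in L$. By (b), whenever $\theta(x')=\theta(x)$ we have
\[
\sum_{j\in Z}b_jx'_j=\ip c{x'}-\ip cx.
\]
Since $X_m$ is finite, $r_j=a_j+\varepsilon b_j$ has the required property for small $\varepsilon>0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:two}.}
For $x\in X_m$ let
\[
R^+(x)=\{j\in Z(x):r_j>0\},\qquad R^-(x)=\{j\in Z(x):r_j<0\}.
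\]
At least one of these sets has at most $\lfloor d/2\rfloor$ elements. List in increasing order the members $x^1,\dots,x^M$ of $X_m$ for which this is true of $R^+$. Clearly $R^+(x^i)\cap S(x^i)=\varnothing$. If $i<l$, then Lemma \ref{lem:separation} and $x^l\ge0$ show that $R^+(x^i)$ meets $S(x^l)$. Theorem \ref{thm:skew}, with $a=\lfloor d/2\rfloor$ and $b=n-d$, yields
\[
M\le\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}.
\]
The remaining members of $X_m$ obey the same bound, as we see by using $R^-$ and the reverse order. Adding over the five classes gives the first claim. The second follows from $\sum_a\binom{n-a}a=F_{n+1}$ and $\sum_a\binom{n-1-a}a=F_n$. \qed

\section{Special cases}
\label{sec:special}
If $A$ has a basic zero of defect $d$, then $q$ is nonnegative on a subspace of codimension $d$. Consequently
\begin{equation}
\label{eq:index}
N_d(A)>0\quad\Longrightarrow\quad k\le d.
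\end{equation}
For defect three, the only case not covered by Theorem \ref{thm:two} is therefore $k=3$. We begin with the structure that is present whenever $k=d$.

\subsection{The largest possible number of negative eigenvalues}
Assume that $k=d\ge1$. The matrix $P=C^{\T}(CC^{\T})^{-1}$ satisfies $CP=I$ and $BP=0$. Let $\alpha_1,\dots,\alpha_n\in\R^d$ be its rows. To a basic zero $x$ of defect $d$ we attach the cone and the point
\[
K(x)=\Big\{\sum_{j\in Z(x)}t_j\alpha_j:t_j\ge0\Big\},\qquad y(x)=-Cx.
\]
The cones $K(x)$ play the part of the normal cones of a polytope. We do not claim that their interiors are disjoint. However, each contains a point that belongs to none of the others, and this remains so after common generators are projected out.

\begin{LEM}[Private points]
\label{lem:private}
Let $x$ and $x'$ be distinct basic zeros of defect $d=k$. Then
\begin{itemize}
\item[(i)] the vectors $\alpha_j$, $j\in Z(x)$, form a basis of $\R^d$;
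\item[(ii)] all coordinates of $y(x)$ in this basis are nonnegative;
\item[(iii)] in this basis, $y(x')$ has a negative coordinate at some $j\in Z(x)\setminus Z(x')$.
\end{itemize}
\end{LEM}

\begin{proof}
Let $\Gamma$ and $g_j$ be attached to $x$ by Lemma \ref{lem:contraction}. Taking $u=Pv$ in part (i) of that lemma, we obtain
\[
v=\sum_{j\in Z(x)}\ip{\alpha_j}v\,g_j\qquad\text{for all }v\in\R^d.
\]
Since $|Z(x)|=d$, the families $(\alpha_j)_{j\in Z(x)}$ and $(g_j)_{j\in Z(x)}$ are dual bases. This proves (i), and it shows that the coefficient of $\alpha_j$ in any vector $v$ is $\ip{g_j}v$.

Let $e_j$ be the $j$th standard basis vector of $\R^n$, so that $g_j=Ce_j-\Gamma Be_j$. By Lemma \ref{lem:contraction}(iii),
\[
\ip{g_j}{y(x)}=-\ip{Ce_j}{Cx}+\ip{Be_j}{Bx}=(Ax)_j\ge0,
\]
which is (ii).

For (iii), put $v=Cx'$ and $v'=\Gamma Bx'$. Then $|v'|\le|Bx'|=|v|$, and
\[
v-v'=\sum_{j\in Z(x)}x'_jg_j.
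\]
This vector is nonzero, because the $g_j$ are linearly independent and $x'\notin\R^{S(x)}$. Therefore
\[
-2\sum_{j\in Z(x)}x'_j\ip{g_j}{y(x')}=2\ip v{v-v'}=|v-v'|^2+|v|^2-|v'|^2>0.
\]
It follows that some $j\in Z(x)$ has both $x'_j>0$ and $\ip{g_j}{y(x')}<0$.
\end{proof}

\subsection{Defect three}
We now count angles, as in Legendre's proof of Euler's formula. Lemma \ref{lem:private} replaces the assumption that the triangles tile the sphere.

\begin{PRP}[Three negative eigenvalues]
\label{prp:three}
If $k=3$, then $N_3(A)<4n$.
\end{PRP}

\begin{proof}
We may assume that $N_3(A)\ge2$. By Lemma \ref{lem:private}(i), each cone $K(x)$ meets the unit sphere in a nondegenerate spherical triangle. Its vertices are the points $\alpha_i/|\alpha_i|$ with $i\in Z(x)$. Let $\omega_i(x)\in(0,\pi)$ be the interior angle at the vertex labelled $i$. The angles of a spherical triangle satisfy
\begin{equation}
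\label{eq:excess}
\sum_{i\in Z(x)}\omega_i(x)>\pi.
\end{equation}

Fix $i\in[n]$, and let $Y_i$ be the set of basic zeros $x$ of defect three with $i\in Z(x)$. We claim that
\begin{equation}
\label{eq:around}
\sum_{x\in Y_i}\omega_i(x)\le4\pi.
\end{equation}
If $Y_i$ is nonempty, then $\alpha_i\ne0$. Let $\Pi$ be the orthogonal projection onto the plane $\alpha_i^{\perp}$. For $x\in Y_i$, the set $\sigma(x)=\Pi K(x)$ is a closed sector of opening $\omega_i(x)$, spanned by the two linearly independent vectors $\Pi\alpha_j$, $j\in Z(x)\setminus\{i\}$.

By Lemma \ref{lem:private}(ii) we have $\Pi y(x)\in\sigma(x)$. If $x'\in Y_i$ and $x'\ne x$, then the index $j$ in Lemma \ref{lem:private}(iii) differs from $i$, because $i\in Z(x')$. Hence $\Pi y(x')\notin\sigma(x)$. So each sector contains a point that lies in no other sector, and no sector is covered by the others.

Suppose that three of the sectors contain a common ray. Measure angles from this ray. The three sectors then correspond to three intervals in $(-\pi,\pi)$, each containing $0$. An interval that reaches furthest to the left and one that reaches furthest to the right together cover all three. Thus one of the sectors is covered by the others, a contradiction. Every ray therefore lies in at most two sectors, and \eqref{eq:around} follows.

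Summing \eqref{eq:excess} over $x$ and \eqref{eq:around} over $i$ gives $\pi N_3(A)<4\pi n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:small} and \ref{thm:layers}}
Let $n\ge4$. If $k>3$, then $N_3(A)=0$ by \eqref{eq:index}. If $k=3$, then Proposition \ref{prp:three} gives $N_3(A)<4n\le10(n-2)$. If $k\le2$, then Theorem \ref{thm:two} applies. In all cases
\begin{equation}
\label{eq:three}
N_3(A)\le10(n-2)=5\,g(n,3).
\end{equation}

We pass to other support sizes by the usual double counting over principal submatrices. Let $1\le s\le n-3$, and count the pairs $(x,U)$ in which $x$ is a basic zero with $|S(x)|=s$, and $U\supset S(x)$ has $s+3$ elements. Each such $x$ occurs in $\binom{n-s}3$ pairs. For each pair, Definition \ref{def:basic} shows that the restriction of $x$ to $U$ is a basic zero of defect three of the principal submatrix indexed by $U$. By \eqref{eq:three}, each $U$ occurs in at most $10(s+1)$ pairs. Hence
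\[
N_{n-s}(A)\binom{n-s}3\le10(s+1)\binom n{s+3}.
\]
Since $\binom n{s+3}\binom{s+3}3=\binom ns\binom{n-s}3$, this is \eqref{eq:layer}. For $s=n-4$ it reads
\[
N_4(A)\le\tfrac52\,n(n-3)=5\,g(n,4).
\]
Together with \eqref{eq:three}, Lemma \ref{lem:dictionary} and Example \ref{exa:polytope}, this proves Theorem \ref{thm:small}.

Finally,
\[
\frac1{(s+2)(s+3)}\binom ns\le\frac1{(s+1)(s+2)}\binom ns=\frac1{(n+1)(n+2)}\binom{n+2}{s+2}.
\]
Summing \eqref{eq:layer} over $s$, we find at most $240\cdot2^n/n^2$ basic zeros of defect three or more. By \eqref{eq:index} and Theorem \ref{thm:two},
\[
N_0(A)+N_1(A)+N_2(A)\le10+10+10(n-1)=10(n+1).
\]
This proves \eqref{eq:total}. \qed

\section{Discussion and open problems}
\label{sec:discussion}

\paragraph{Regarding Conjecture \ref{con:rate}.}
Both of our counting arguments use the order of directions in a plane. In Theorem \ref{thm:two} this is the plane of negative eigenvectors, and in Proposition \ref{prp:three} it is the plane $\alpha_i^{\perp}$. In dimension three or more, arbitrarily many convex cones can share an open set while each keeps a private point. So Lemma \ref{lem:private} does not by itself bound sums of solid angles in higher dimensions.

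The double counting in Section \ref{sec:special} does extend. If $N_d(A)=O(n^{d-m})$ holds uniformly in $A$ for one fixed $d$, then the same argument gives $N(A)=O(2^n/n^m)$. The polytopal order $n^{\lfloor d/2\rfloor}$ for every fixed $d$ would thus improve Sperner's bound by more than any power of $n$. This suggests the following questions.
\begin{itemize}
\item[(i)] Is $N_5(A)=O(n^2)$?
\item[(ii)] Is $N_3(A)\le2n-4$, or can an indefinite matrix have more zeros of defect three than a three-dimensional polytope with $n$ facets has vertices?
\item[(iii)] Is $N(A)=O(c^n)$ for some $c<2$, at least when $A$ has three negative eigenvalues?
\end{itemize}

\paragraph{More general problems.}
Corollary \ref{cor:optimizers} counts strict local minimizers that share a value. This restriction enters through the identity $|Bx'|=|Cx'|$ in the proof of Lemma \ref{lem:private}. We do not know whether the number of strict local minimizers with support size $n-3$ is still $O(n)$ when their values may differ. The same question can be asked for the evolutionarily stable strategies of a nonsymmetric payoff matrix, as in \cite{Bro00,VC88}.

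\begin{thebibliography}{99}

\bibitem{AK85}
N.~Alon and G.~Kalai.
A simple proof of the upper bound theorem.
{\em European J. Combin.}, 6:211--214, 1985.

\bibitem{Bog74}
J.~Bogn\'ar.
{\em Indefinite Inner Product Spaces}.
Springer, 1974.

\bibitem{BSU14}
I.~M. Bomze, W.~Schachinger and R.~Ullrich.
From seven to eleven: completely positive matrices with high cp-rank.
{\em Linear Algebra Appl.}, 459:208--221, 2014.

\bibitem{BSU18}
I.~M. Bomze, W.~Schachinger and R.~Ullrich.
The complexity of simple models: a study of worst and typical hard cases for the standard quadratic optimization problem.
{\em Math. Oper. Res.}, 43:651--674, 2018.

\bibitem{Bro00}
M.~Broom.
Bounds on the number of ESSs of a matrix game.
{\em Math. Biosci.}, 167:163--175, 2000.

\bibitem{BCV93}
M.~Broom, C.~Cannings and G.~T. Vickers.
On the number of local maxima of a constrained quadratic form.
{\em Proc. Roy. Soc. London Ser. A}, 443:573--584, 1993.

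\bibitem{Fra82}
P.~Frankl.
An extremal problem for two families of sets.
{\em European J. Combin.}, 3:125--127, 1982.

\bibitem{Hil14}
R.~Hildebrand.
Minimal zeros of copositive matrices.
{\em Linear Algebra Appl.}, 459:154--174, 2014.

\bibitem{Kal84}
G.~Kalai.
Intersection patterns of convex sets.
{\em Israel J. Math.}, 48:161--174, 1984.

\bibitem{KT24}
O.~I. Kostyukova and T.~V. Tchemisova.
Representation of zeros of a copositive matrix via maximal cliques of a graph.
arXiv:2410.08066, 2024.

\bibitem{McM70}
P.~McMullen.
The maximum numbers of faces of a convex polytope.
{\em Mathematika}, 17:179--184, 1970.

\bibitem{VC88}
G.~T. Vickers and C.~Cannings.
Patterns of ESS's I.
{\em J. Theoret. Biol.}, 132:387--408, 1988.

\end{thebibliography}
\end{document}
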